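\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\sm}{\setminus}

\title{Isosceles-free subsets of the grid of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
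How many points of the $n\times n$ grid can be chosen so that no three of them form an isosceles triangle? The deletion method gives $\Omega(n/\sqrt{\log n})$ points, and it has been suggested that a random greedy process should give $\Omega(n)$. We prove the linear bound by analysing a weighted random greedy process. More strongly, we show that the grid can be partitioned into $O(n)$ sets, each containing neither an isosceles triangle nor three collinear points. The number of sets is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

A set of points in the plane is \emph{isosceles-free} if it contains no three distinct points $x,y,z$ with $|x-y|=|x-z|$. (In particular, flat isosceles triangles are forbidden.) Let $f(n)$ be the largest size of an isosceles-free subset of the grid $[n]^2$. The problem of estimating $f(n)$ was raised by Wu~\cite{Wu} and by Ellenberg and Jain~\cite{EJ}, and it has since been a test case for computer search~\cite{CEWW,GGTW}.

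The grid spans $\Theta(n^4\log n)$ isosceles triangles. Taking a random subset and deleting a point from each of its isosceles triangles therefore gives $f(n)=\Omega(n/\sqrt{\log n})$. The examples found by Charton, Ellenberg, Wagner and Williamson~\cite{CEWW} appear to grow linearly, and these authors suggested that the random independent set process should remove the logarithm.

\begin{conj}[cf.~\cite{CEWW}]\label{conj:linear}
There is $c>0$ such that $f(n)\ge cn$ for all $n$.
\end{conj}

We prove this conjecture in a stronger form. Call a set of three distinct points \emph{bad} if the points are collinear or if one of them, called an \emph{apex}, is equidistant from the other two. Call a set \emph{good} if it contains no bad triple.

\begin{theorem}\label{thm:partition}
There is a constant $C$ such that, for every $n$, the grid $[n]^2$ can be partitioned into at most $Cn$ good sets.
\end{theorem}

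\begin{cor}\label{cor:linear}
Every set $P\subseteq[n]^2$ has a good subset of size at least $|P|/(Cn)$. In particular, $f(n)\ge n/C$.
\end{cor}

A good set has at most two points in each row. Hence Theorem~\ref{thm:partition} is best possible up to the value of $C$, and the largest good subset of $[n]^2$ has size $\Theta(n)$. We obtain no new upper bound on $f(n)$ itself, so its order of magnitude remains open. If only collinear triples are forbidden, then the linear bound follows from the parabola construction of Erd\H{o}s (see~\cite{Roth}), and the corresponding partition result is due to Wood~\cite{Wood}. To our knowledge, no algebraic construction of this kind is known for isosceles triangles.

Let us explain why the usual tools do not settle Conjecture~\ref{conj:linear}. The isosceles triangles form a $3$-graph on $n^2$ vertices with maximum degree $D=\Theta(n^2\log n)$, and we seek an independent set which beats the deletion bound by a factor $\sqrt{\log D}$. Such a gain was first obtained by Koml\'os, Pintz and Szemer\'edi~\cite{KPS}. It is known to hold when all codegrees are at most $D^{1/2-\varepsilon}$; see Duke, Lefmann and R\"odl~\cite{DLR}, Cooper and Mubayi~\cite{CM} and Li and Postle~\cite{LP}. The analysis of the random greedy process by Bennett and Bohman~\cite{BB} also requires this condition. In our case, the perpendicular bisector of two grid points may contain $n=D^{1/2-o(1)}$ grid points. The sparse hypergraph bounds of~\cite{CM,LP} then gain only a factor $\sqrt{\log\log n}$. Nor can we simply forbid the pairs whose codegree exceeds $n^{1-\varepsilon}$, since a typical point lies in about $n^{1+\varepsilon}$ such pairs.

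The effect of these pairs on a greedy process is that two points on a rich line may be excluded together with constant probability. So their fates are not asymptotically independent, and we do not attempt to follow the process along a trajectory. Instead, every point carries a weight which is renormalised in each step, as in Johansson's work on colouring triangle-free graphs~\cite{Joh} (see also~\cite{MR}). As in the analysis of the high girth triple process by Glock, K\"uhn, Lo and Osthus~\cite{GKLO}, correlations are controlled by counting pairs of overlapping forbidden configurations. We show that almost all of the correlation between a bounded number of points comes from a bounded number of lines. We then limit the total weight that any one line may receive, and discard the points of a line which exceeds this limit. A few low moments suffice to show that little is lost in this way.

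Sections~\ref{sec:notation} and~\ref{sec:tools} contain notation and two standard probabilistic tools. In Section~\ref{sec:counting} we prove the geometric estimates. The process is defined in Section~\ref{sec:process} and analysed in Section~\ref{sec:analysis}; this already proves Corollary~\ref{cor:linear}. In Section~\ref{sec:partition} we iterate the process to prove Theorem~\ref{thm:partition}.

\section{Notation}\label{sec:notation}

Throughout, $V:=[n]^2$ and $L:=\log n$, where the logarithm is natural. We assume that $n$ is sufficiently large, as Theorem~\ref{thm:partition} is trivial for bounded $n$. All implicit constants are absolute, and we make no attempt to optimise them. We write $|x|$ for the Euclidean norm, and put $w^\perp:=(-w_2,w_1)$ for $w=(w_1,w_2)$.

Every non-zero $d\in\bZ^2$ is an integer multiple of a primitive vector $w$, which is unique up to sign. The \emph{height} of $d$ is $h(d):=\|w\|_\infty$. A \emph{grid line} is a line containing at least two points of $V$, and its height is the height of the difference of two such points. An ordered pair $(u,v)$ of distinct points is a \emph{mirror pair} of a line $\ell$ if $\ell$ is the perpendicular bisector of $u$ and $v$.

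For distinct $x,y\in V$, let $N(x,y)$ be the set of all $z\in V$ such that $\{x,y,z\}$ is a bad triple. Let $r$ be the largest number of points of $V$ on a circle whose centre lies in $V$. By the divisor bound, $r=n^{o(1)}$.

\section{Probabilistic tools}\label{sec:tools}

The following two results are needed only in Section~\ref{sec:partition}.

\begin{lemma}[Freedman's inequality~\cite{Freedman}]\label{lem:freedman}
Let $X_0,\dots,X_m$ be a martingale whose increments have absolute value at most $b$. Suppose that the sum of the conditional variances of the increments is always at most $v$. Then, for all $s>0$,
\[
\pr(X_m\ge X_0+s)\le \exp\left(-\frac{s^2}{2(v+bs)}\right).
\]
\end{lemma}

\begin{lemma}[Lov\'asz local lemma, see~\cite{AS}]\label{lem:LLL}
Consider finitely many events, each of which has probability at most $q$ and is mutually independent of all but at most $d$ of the others. If $\eul q(d+1)\le1$, then with positive probability none of them occurs.
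\end{lemma}

\section{Counting bad triples}\label{sec:counting}

We begin with some simple observations.

\begin{fact}\label{fact:lines}
Let $1\le h\le n$.
\begin{enumerate}[label=\rm(\roman*)]
\item Each point lies on at most $4h$ grid lines of height $h$.
\item A line parallel to a vector of height $h$ contains at most $2n/h$ points of $V$.
\item A grid line of height $h$ has at most $6n^2/h^2$ mirror pairs in $V$.
\item For distinct $x,y\in V$, the set $N(x,y)$ is covered by two lines and at most $2r$ further points, and $|N(x,y)|\le 6rn/h(x-y)$.
\end{enumerate}
\end{fact}

\begin{proof}
Parts (i) and (ii) are immediate. For (iii), let $w$ be a primitive vector parallel to the line $\ell$, and let $(u,v)$ be a mirror pair. Then $u-v$ is a non-zero integer multiple of $w^\perp$, which leaves at most $2n/h$ possibilities. Also, $u+v$ is a point of $[2n]^2$ on the line $2\ell$, which leaves at most $3n/h$ possibilities.

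For (iv), note that $N(x,y)$ is covered by the line through $x$ and $y$, their perpendicular bisector, and the circles of radius $|x-y|$ centred at $x$ and at $y$. By (ii), it has size at most $4n/h(x-y)+2r$.
\end{proof}

Bad triples have a bilinear parametrisation.

\begin{prop}\label{prop:param}
There are four bilinear maps $B\colon\bR^2\times\bR^2\to\bR^2\times\bR^2$ with the following property. If $\{x,u,v\}\subseteq V$ is a bad triple, then $(u-x,v-x)=B(\xi,w)$ for one of these maps and some non-zero $\xi,w\in\bZ^2$ with $|\xi||w|\le3n$. If the triple is collinear, then we may take $B((g,g'),w)=(gw,g'w)$.
\end{prop}

\begin{proof}
In the collinear case, let $w$ be a primitive vector parallel to the line. Otherwise, let $o$ be an apex and let $y,z$ be the other two points. Write $y-z=gw$ with $w$ primitive and $g\in\bZ$. The vector $y+z-2o$ is orthogonal to $w$, so it equals $g'w^\perp$ for some $g'\in\bZ$. Thus
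\[
y-o=\tfrac12(gw+g'w^\perp)\qquad\text{and}\qquad z-o=\tfrac12(-gw+g'w^\perp).
\]
Both expressions are bilinear in $\xi:=(g,g')$ and $w$, and $|\xi|^2|w|^2=2|y-o|^2+2|z-o|^2\le 8n^2$. Each of the three possibilities $o\in\{x,u,v\}$ gives one map.
\end{proof}

There are $O(n^2L)$ pairs of non-zero vectors $\xi,w\in\bZ^2$ with $|\xi||w|\le3n$. Hence there is a constant $C_0\ge1$ such that, for all $x\in V$,
\begin{equation}\label{eq:degree}
|\{(u,v)\in V^2:\{x,u,v\}\text{ is a bad triple}\}|\le C_0n^2L.
\end{equation}

The next proposition counts the ways in which a point $u$ can lie in bad triples with both of two given points. The saving is polynomial once we set aside the line through these two points and its mirror pairs.

\begin{prop}\label{prop:overlap}
Let $a,b\in V$ be distinct, and let $\ell$ be the line through them.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $\sum_{u\in V\sm\ell}|N(a,u)||N(b,u)|\le n^{8/3+o(1)}$.
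\item There are $O(n^{3/2})$ pairs $(u,v)$ such that $u\in V\sm\ell$, $v\in N(a,u)\cap N(b,u)$, and $(u,v)$ is not a mirror pair of $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $H,H'\le n$ be powers of two, and consider the points $u\in V\sm\ell$ with $H\le h(u-a)<2H$ and $H'\le h(u-b)<2H'$. Such a point is determined by the lines joining it to $a$ and to $b$, so there are $O(H^2H'^2)$ of them. By Fact~\ref{fact:lines}(i) and~(ii), their number is also $O(nH)$ and $O(nH')$. The geometric mean of these three bounds is $O(n^{2/3}HH')$. By Fact~\ref{fact:lines}(iv), these points therefore contribute $O(r^2n^{8/3})$ to the sum. There are $O(L^2)$ choices for $H$ and $H'$.

(ii) The triples $\{a,u,v\}$ and $\{b,u,v\}$ are not both collinear, since $u\notin\ell$. Also, it is impossible that $a$ is an apex of the first and $b$ is an apex of the second, since then $(u,v)$ would be a mirror pair of $\ell$. So, after exchanging $a$ and $b$ if necessary, one of the following holds:
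\begin{enumerate}[label=\rm(\alph*)]
\item $u$ or $v$ is an apex of $\{b,u,v\}$;
\item $\{a,u,v\}$ is collinear and $b$ is an apex of $\{b,u,v\}$.
\end{enumerate}
Translate so that $a=0$, and write $(u,v)=B(\xi,w)$ as in Proposition~\ref{prop:param}.

In case (a), we have $|u-b|^2-|u-v|^2=0$ or $|v-b|^2-|u-v|^2=0$. If one of $\xi,w$ is fixed, then the left-hand side is a polynomial of degree at most two in the other, with constant term $|b|^2\ne0$.

In case (b), we have $u=gw$ and $v=g'w$ with $\xi=(g,g')$ and $g\ne g'$. So $|u-b|=|v-b|$ gives
\[
(g+g')|w|^2-2\langle b,w\rangle=0.
\]
Again, if one of $\xi,w$ is fixed, then the left-hand side is a non-zero polynomial of degree at most two in the other.

One of $\xi,w$, say $z$, has length at most $\sqrt{3n}$, and the other has length at most $3n/|z|$. For $R\ge1$, a non-zero polynomial of degree at most two has $O(R)$ zeros in $\bZ^2\cap[-R,R]^2$. Thus the number of pairs is
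\[
O\bigg(\sum_{z\in\bZ^2,\ 0<|z|\le\sqrt{3n}}\frac n{|z|}\bigg)=O(n^{3/2}).\qedhere
\]
\end{proof}

\section{The process}\label{sec:process}

To obtain a partition, we will run the process inside subsets of the grid of the following kind. For Corollary~\ref{cor:linear}, the case $U=V$ and $\theta=1$ suffices.

\begin{defin}\label{def:sparse}
Let $0<\theta\le1$. A set $U\subseteq V$ is \emph{$\theta$-sparse} if the following hold.
\begin{enumerate}[label=\rm(S\arabic*)]
\item Every grid line of height $h\le L^2$ contains at most $2\theta n/h$ points of $U$.
\item Every grid line of height $h\le L^2$ has at most $6\theta^2n^2/h^2$ mirror pairs in $U$.
\item For every $x\in V$, there are at most $C_0\theta^2n^2L$ pairs $(u,v)\in U^2$ such that $\{x,u,v\}$ is a bad triple.
\end{enumerate}
\end{defin}

By Fact~\ref{fact:lines} and~\eqref{eq:degree}, $V$ is $1$-sparse. Set
\[
\Lambda:=n^{1/30}\qquad\text{and}\qquad T:=n^2.
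\]

\begin{theorem}\label{thm:process}
There is a constant $\kappa\in(0,1]$ such that the following holds for all sufficiently large $n$. Let $L^{-1/2}\le\theta\le1$, let $U$ be $\theta$-sparse, and put $p:=\kappa/(\theta n)$. Then there is a random good set $A\subseteq U$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $\pr(x\in A)\ge 3p/4$ for all $x\in U$;
\item $\pr(Y\subseteq A)\le(p\Lambda)^{|Y|}$ for all $Y\subseteq U$.
\end{enumerate}
\end{theorem}

In this section and the next we fix $\theta$ and $U$ as in the theorem. The constant $\kappa\le1$ will be chosen in Lemma~\ref{lem:cost}. Until then, we use only that $p\le\sqrt L/n$.

\subsection{Key variables and threats}

At each time $t\in\{0,\dots,T\}$ we have a set $A_t\subseteq U$ of \emph{chosen} points. Every $x\in U$ has a \emph{weight} $W_x(t)\ge0$ and an \emph{accumulated cost} $\Psi_x(t)\ge0$. Initially $A_0=\emptyset$, $W_x(0)=1$ and $\Psi_x(0)=0$. We write $\cF_t$ for the history up to time $t$.

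We say that $u\in U$ \emph{threatens} $x$ at time $t$ if $u=x$, or if $\{x,u,v\}$ is a bad triple for some $v\in A_t$. Let $\Gamma_x(t)$ be the set of these points $u$. For a grid line $\ell$, let $M_\ell$ be the set of its mirror pairs in $U$. Define
\[
\alpha_\ell(t):=p\sum_{u\in U\cap\ell}W_u(t),\qquad
\beta_\ell(t):=p\sum_{(u,v)\in M_\ell}W_u(t)\one\{v\in A_t\},\qquad
\gamma_x(t):=p\sum_{u\in\Gamma_x(t)}W_u(t).
\]
The \emph{cost} of step $t$ for $x$ is
\begin{equation}\label{eq:cost}
\psi_x(t):=\frac{2\gamma_x(t)}{\log\Lambda}+\sum_{\ell\ni x}\big(\alpha_\ell(t)^3+\beta_\ell(t)^2\big),
\end{equation}
where the sum is over the grid lines through $x$. For $t=0,\dots,T-1$, \emph{step $t$} proceeds as follows.

\begin{enumerate}[label=\rm(\arabic*)]
\item For each $x\in U$, put $\Psi_x(t+1):=\Psi_x(t)+\psi_x(t)/T$. Call $x$ \emph{active} in step $t$ if $W_x(t)>0$ and $\Psi_x(t+1)\le1$.
\item Put $\pi_t(u):=pW_u(t)/T$ if $u$ is active, and $\pi_t(u):=0$ otherwise. For a set $S$, write $\pi_t(S):=\sum_{u\in S\cap U}\pi_t(u)$.
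\item Select at most one point, in such a way that each $u$ is selected with probability $\pi_t(u)$. Obtain $A_{t+1}$ from $A_t$ by adding the selected point, if there is one.
\item Put $q_x(t):=\pi_t(\Gamma_x(t))$. If $x$ is active and no point of $\Gamma_x(t)$ was selected, then set
\[
W_x(t+1):=\frac{W_x(t)}{1-q_x(t)}.
\]
Otherwise, set $W_x(t+1):=0$.
\end{enumerate}
The output is $A:=A_T$. Note that $\Psi_x(t+1)$ is determined by $\cF_t$, and that
\begin{equation}\label{eq:martingale}
\ex(W_x(t+1)\mid\cF_t)=W_x(t)\one\{x\text{ is active in step }t\}.
\end{equation}
The steps in which a given point is active form an initial segment of $\{0,\dots,T-1\}$.

\subsection{Heuristics}

This subsection motivates~\eqref{eq:cost} and is not part of the proof. Let $\theta=1$. We expect the weights to have mean about $1$ and each point to be chosen with probability about $p=\kappa/n$. Then $\gamma_x$ should have order $p^2n^2L=\kappa^2L$, so the first term of~\eqref{eq:cost} should have order $\kappa^2$.

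For a line $\ell$ of height $h$, we expect $\alpha_\ell$ to have order $\kappa/h$ and $\beta_\ell$ to have order $\kappa^2/h^2$. There are $O(h)$ such lines through $x$. So $3$ and $2$ are the smallest integer exponents for which the sum in~\eqref{eq:cost} should stay bounded as $n$ grows. For small $\kappa$, most of the weight should therefore remain on active points.

\subsection{Basic properties}

The following facts hold for every outcome of the process.

\begin{fact}\label{fact:works}
The process is well defined, and $A$ is good. Moreover, $W_x(t)\le\Lambda$ and $\pi_t(U)\le1/10$ for all $x$ and $t$.
\end{fact}

\begin{proof}
If all weights at time $t$ are at most $\Lambda$, then $\pi_t(U)\le p\Lambda\le1/10$, so step $t$ can be carried out. Suppose that $x$ is active in step $t$. For $s\le t$, we have $q_x(s)\le1/10$ and $q_x(s)\le\gamma_x(s)/T$. Hence
\[
W_x(t+1)\le\exp\Big(2\sum_{s\le t}q_x(s)\Big)\le\exp\big(\Psi_x(t+1)\log\Lambda\big)\le\Lambda.
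\]
This proves the bounds by induction on $t$.

Since $x\in\Gamma_x(t)$, a chosen point has weight zero and is not selected again. Once two points of a bad triple have been chosen, the third has weight zero, so it is never selected afterwards.
\end{proof}

In each step, any given point is selected with conditional probability at most $p\Lambda/T$. Summing over the steps in which the points of a set $Y\subseteq U$ might be selected, we obtain
\begin{equation}\label{eq:spread}
\pr(Y\subseteq A)\le(p\Lambda)^{|Y|}.
\end{equation}
This is Theorem~\ref{thm:process}(ii).

\begin{fact}\label{fact:budget}
The following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item For every line $\ell$ in the plane, $\sum_{t<T}\pi_t(\ell)\le1$.
\item If a point of a grid line $\ell$ is active in step $t$, then $\sum_{s\le t}\beta_\ell(s)\le T$.
\end{enumerate}
\end{fact}

\begin{proof}
Suppose that a point of a grid line $\ell$ is active in step $t$. By~\eqref{eq:cost}, both $\sum_{s\le t}\alpha_\ell(s)^3$ and $\sum_{s\le t}\beta_\ell(s)^2$ are at most $T$. These sums have at most $T$ terms, so H\"older's inequality shows that $\sum_{s\le t}\alpha_\ell(s)$ and $\sum_{s\le t}\beta_\ell(s)$ are at most $T$. This gives (ii).

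To deduce (i) for a grid line, let $t$ be the last step in which a point of $\ell$ is active (if there is one), and note that $\pi_s(\ell)\le\alpha_\ell(s)/T$. Any other line contains at most one point of $V$, so the sum in (i) is at most $p\Lambda\le1$.
\end{proof}

\section{Analysis of the process}\label{sec:analysis}

In this section we prove Theorem~\ref{thm:process}(i). The main step is Lemma~\ref{lem:moments}, which bounds the expectation of a product of a few weights.

\subsection{Common threats}

For distinct $a,b\in U$, put $q_{ab}(t):=\pi_t(\Gamma_a(t)\cap\Gamma_b(t))$ if both $a$ and $b$ are active in step $t$, and $q_{ab}(t):=0$ otherwise. For $Z\subseteq U$, define
\[
q_Z(t):=\sum_{\{a,b\}\in\binom Z2}q_{ab}(t)\qquad\text{and}\qquad Q_Z:=\sum_{t<T}q_Z(t).
\]

\begin{lemma}\label{lem:common}
If $Y\subseteq Z\subseteq U$ and $|Z|\le5$, then
\[
\pr(Y\subseteq A\text{ and }Q_Z>200)\le(p\Lambda)^{|Y|}\Lambda^3n^{-1/3+o(1)}.
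\]
\end{lemma}

\begin{proof}
Fix distinct $a,b\in Z$, and let $\ell$ be the line through them. Let $R_{ab}$ be the set of all $u\in V\sm\ell$ for which there are
\[
v\in N(a,u)\cap(A\sm Z)\qquad\text{and}\qquad v'\in N(b,u)\cap(A\sm Z)
\]
such that $v\ne v'$ or $(u,v)$ is not a mirror pair of $\ell$. Every $u\in\Gamma_a(t)\cap\Gamma_b(t)$ satisfies at least one of the following:
\begin{enumerate}[label=\rm(\alph*)]
\item $u\in\ell$;
\item $(u,v)\in M_\ell$ for some $v\in A_t$;
\item $u\in N(a,v)$ for some $v\in Z\sm\{a\}$, or $u\in N(b,v)$ for some $v\in Z\sm\{b\}$;
\item $u\in R_{ab}$.
\end{enumerate}
We bound the contribution of each type to $\sum_tq_{ab}(t)$. By Fact~\ref{fact:budget}, types (a) and (b) contribute at most $1$ each. Any single point contributes at most $p\Lambda$. By Fact~\ref{fact:lines}(iv), the points of type (c) are covered by $16$ lines and $16r$ further points. By Fact~\ref{fact:budget}(i), they therefore contribute at most $16+16rp\Lambda\le17$. Altogether,
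\[
\sum_{t<T}q_{ab}(t)\le19+p\Lambda|R_{ab}|.
\]
There are at most ten pairs $\{a,b\}$. So $Q_Z>200$ implies that $p\Lambda|R_{ab}|>1$ for one of them.

The points $v,v'$ in the definition of $R_{ab}$ lie outside $Y$. Distinguishing the cases $v\ne v'$ and $v=v'$, we deduce from~\eqref{eq:spread} and Proposition~\ref{prop:overlap} that
\[
\ex\big(\one\{Y\subseteq A\}\,|R_{ab}|\big)\le(p\Lambda)^{|Y|}\Big((p\Lambda)^2n^{8/3+o(1)}+p\Lambda\cdot O(n^{3/2})\Big).
\]
Since $p\le n^{-1+o(1)}$, the lemma follows from Markov's inequality.
\end{proof}

\subsection{Products of weights}

\begin{lemma}\label{lem:moments}
There is a constant $C_1$, which does not depend on $\kappa$, such that the following holds. If $X,Y\subseteq U$ are disjoint, $|X|+|Y|\le5$ and $0\le t_0\le T$, then
\[
\ex\Big(\one\{Y\subseteq A_{t_0}\}\prod_{x\in X}W_x(t_0)\Big)\le C_1p^{|Y|}.
\]
\end{lemma}

\begin{proof}
Let $Z:=X\cup Y$. For $t\le t_0$, put $c_t:=2p(t_0-t)/T$ and
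\[
\Phi(t):=\prod_{x\in X}W_x(t)\prod_{y\in Y}\big(\one\{y\in A_t\}+c_tW_y(t)\big).
\]
Then $\Phi(0)\le(2p)^{|Y|}$, and we wish to bound $\ex\Phi(t_0)$. We claim that, for $t<t_0$,
\begin{equation}\label{eq:trend}
\ex(\Phi(t+1)\mid\cF_t)\le(1+2q_Z(t))\,\Phi(t).
\end{equation}

Condition on $\cF_t$. The factors of $\Phi$ belonging to $Y\cap A_t$ equal $1$ from time $t$ onwards. Let $Y':=Y\sm A_t$, $Z':=X\cup Y'$ and $j:=|Y'|$. If some point of $Z'$ is not active in step $t$, then $\Phi(t+1)=0$. So assume that all of them are active, and put
\[
P:=\prod_{z\in Z'}W_z(t)\qquad\text{and}\qquad D:=\prod_{z\in Z'}(1-q_z(t)).
\]
Then $\Phi(t)=c_t^jP$. By Fact~\ref{fact:works}, we have $D\ge1-\sum_{z\in Z'}q_z(t)\ge1/2$. There are two ways in which $\Phi(t+1)$ can be non-zero.

The first is that no point of $\bigcup_{z\in Z'}\Gamma_z(t)$ is selected. In this case $\Phi(t+1)=c_{t+1}^jP/D$. By the Bonferroni inequalities, this has probability at most
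\[
1-\sum_{z\in Z'}q_z(t)+q_Z(t)\le D+q_Z(t)\le D(1+2q_Z(t)).
\]

The second is that some $y\in Y'$ is selected. For each $y$, this has probability $pW_y(t)/T$, and then $\Phi(t+1)\le2c_{t+1}^{j-1}P/W_y(t)$.

Consequently,
\[
\ex(\Phi(t+1)\mid\cF_t)\le(1+2q_Z(t))\,P\Big(c_{t+1}^j+j\,\frac{2p}T\,c_{t+1}^{j-1}\Big),
\]
where the last summand is absent if $j=0$. Since $c_t=c_{t+1}+2p/T$, the final bracket is at most $c_t^j$. This proves~\eqref{eq:trend}.

As $q_Z(t)$ is determined by $\cF_t$, it follows that $\Phi(t)\exp(-2\sum_{s<t}q_Z(s))$ is a supermartingale. Hence
\[
\ex\big(\Phi(t_0)\one\{Q_Z\le200\}\big)\le \eul^{400}(2p)^{|Y|}.
\]
On the other hand, we always have $\Phi(t_0)\le\Lambda^{|X|}\one\{Y\subseteq A\}$. So Lemma~\ref{lem:common} gives
\[
\ex\big(\Phi(t_0)\one\{Q_Z>200\}\big)\le p^{|Y|}\Lambda^8n^{-1/3+o(1)}\le p^{|Y|}.
\]
Thus we can take $C_1:=32\eul^{400}+1$.
\end{proof}

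\subsection{The expected cost}

\begin{lemma}\label{lem:cost}
If $\kappa$ is a sufficiently small constant, then $\ex(W_x(t)\psi_x(t))\le1/4$ for all $x\in U$ and all $t<T$.
\end{lemma}

\begin{proof}
We omit $t$ from the notation and treat the three parts of~\eqref{eq:cost} in turn.

\medskip\noindent\emph{Step 1: Threats.}
We have
\[
\gamma_x\le pW_x+p\sum_{(u,v)}W_u\one\{v\in A_t\},
\]
where the sum is over the pairs counted in (S3). By Lemma~\ref{lem:moments},
\[
\ex(W_x\gamma_x)\le p\Lambda^2+C_1p^2\cdot C_0\theta^2n^2L=C_0C_1\kappa^2L+o(1).
\]
Since $\log\Lambda=L/30$, the first term of~\eqref{eq:cost} contributes $O(\kappa^2)+o(1)$.

\medskip\noindent\emph{Step 2: Weight on lines.}
Let $\ell\ni x$ be a grid line of height $h$, and let $k:=|U\cap\ell|$. Expand $W_x\alpha_\ell^3$ as a sum over $u_1,u_2,u_3\in U\cap\ell$. If $x,u_1,u_2,u_3$ are distinct, then we apply Lemma~\ref{lem:moments}. There are at most $6k^2$ other terms, and for these we bound each weight by $\Lambda$. This gives
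\[
\ex(W_x\alpha_\ell^3)\le C_1(pk)^3+6p^3\Lambda^4k^2.
\]
We always have $k\le2n/h$, and (S1) gives $pk\le2\kappa/h$ if $h\le L^2$. Using Fact~\ref{fact:lines}(i) and $\theta\ge L^{-1/2}$, we obtain
\[
\sum_{\ell\ni x}\ex(W_x\alpha_\ell^3)
=O\bigg(\sum_{h\le L^2}\frac{\kappa^3}{h^2}+\sum_{h>L^2}\frac{L^{3/2}}{h^2}+p^3\Lambda^4n^2L\bigg)=O(\kappa^3)+o(1).
\]

\medskip\noindent\emph{Step 3: Mirror pairs.}
Let $\ell$ be as before, and expand $W_x\beta_\ell^2$ as a sum over $(u,v),(u',v')\in M_\ell$. None of these four points lies on $\ell$, so none of them equals $x$. There are three cases.
\begin{itemize}
\item If the two pairs are disjoint, then Lemma~\ref{lem:moments} applies with $X=\{x,u,u'\}$ and $Y=\{v,v'\}$.
\item If $(u',v')=(v,u)$, then the term vanishes, because chosen points have weight zero.
\item If $(u',v')=(u,v)$, then we bound the weights by $\Lambda$ and use~\eqref{eq:spread}.
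\end{itemize}
Therefore
\[
\ex(W_x\beta_\ell^2)\le C_1(p^2|M_\ell|)^2+p^3\Lambda^4|M_\ell|.
\]
We always have $|M_\ell|\le6n^2/h^2$, and (S2) gives $p^2|M_\ell|\le6\kappa^2/h^2$ if $h\le L^2$. Hence
\[
\sum_{\ell\ni x}\ex(W_x\beta_\ell^2)
=O\bigg(\sum_{h\le L^2}\frac{\kappa^4}{h^3}+\sum_{h>L^2}\frac{L^2}{h^3}+p^3\Lambda^4n^2L\bigg)=O(\kappa^4)+o(1).
\]

Altogether, $\ex(W_x\psi_x)=O(\kappa^2)+o(1)$, where the implicit constant does not depend on $\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:process}}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Choose $\kappa$ as in Lemma~\ref{lem:cost}. By Fact~\ref{fact:works} and~\eqref{eq:spread}, it remains to prove (i). Fix $x\in U$ and put $G(t):=W_x(t)(1-\Psi_x(t))$. By~\eqref{eq:martingale},
\begin{equation}\label{eq:G}
\ex(G(t+1)\mid\cF_t)=W_x(t)\big(1-\Psi_x(t+1)\big)\one\{x\text{ is active in step }t\}.
\end{equation}
If $x$ is not active in step $t$, then $W_x(t)(1-\Psi_x(t+1))\le0$. So in all cases
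\[
\ex(G(t+1)\mid\cF_t)\ge W_x(t)\big(1-\Psi_x(t+1)\big)=G(t)-\frac{W_x(t)\psi_x(t)}T.
\]
Since $G(0)=1$, Lemma~\ref{lem:cost} implies that $\ex G(t)\ge3/4$ for all $t\le T$.

The right-hand side of~\eqref{eq:G} is at most $T\pi_t(x)/p$. As $x$ is selected at most once, we conclude that
\[
\pr(x\in A)=\sum_{t<T}\ex\pi_t(x)\ge\frac pT\sum_{t<T}\ex G(t+1)\ge\frac{3p}4.\qedhere
\]
\end{proof}

Taking $U=V$ and $\theta=1$, we obtain $\ex|A\cap P|\ge3\kappa|P|/(4n)$ for every $P\subseteq V$. This already proves Corollary~\ref{cor:linear}, and hence Conjecture~\ref{conj:linear}.

\section{Partitioning the grid}\label{sec:partition}

We now remove independent copies of the random set from Theorem~\ref{thm:process}, and show that the remaining set is sparser by a constant factor. The number of copies needed is proportional to the current value of $\theta$, so the total will be a geometric series.

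\begin{lemma}\label{lem:halving}
Let $L^{-1/2}\le\theta\le1$, and let $U$ be $\theta$-sparse. Then there are $m\le5\theta n/\kappa$ good sets $A^1,\dots,A^m\subseteq U$ such that $U':=U\sm(A^1\cup\dots\cup A^m)$ is $(\theta/2)$-sparse.
\end{lemma}

\begin{proof}
Let $p$ and $A$ be as in Theorem~\ref{thm:process}, and put $m:=\lceil4/p\rceil\le5/p$. Let $A^1,\dots,A^m$ be independent copies of $A$.

Definition~\ref{def:sparse} consists of $O(n^4)$ conditions. Each states that some family $\cS$ of ordered $j$-tuples of distinct points of $U$, where $j\in\{1,2\}$, has size at most a certain number $K$. Fix one such condition, and let $X$ be the number of members of $\cS$ which lie in $U'$. It suffices to show that
\begin{equation}\label{eq:goal}
\pr(X>2^{-j}K)\le\exp(-n^{1/3}).
\end{equation}

\medskip\noindent\emph{Step 1: The expectation.}
For $S\in\cS$, let $\rho_S$ be the probability that $A$ misses $S$. By Theorem~\ref{thm:process},
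\[
jp/2\le 3jp/4-(p\Lambda)^2\le1-\rho_S\le2p\Lambda.
\]
Hence $\ex X\le \eul^{-2j}K\le2^{-j-1}K$. So $X>2^{-j}K$ implies that $X\ge\ex X+K/8$.

\medskip\noindent\emph{Step 2: The effect of one good set.}
We find a number $b\le Kn^{-1/2+o(1)}$ such that every good set $A'\subseteq V$ meets at most $b$ members of $\cS$. Recall that $|A'|\le2n$.

For (S1), we have $K\ge nL^{-5/2}$ and can take $b=2$. For (S2), we have $K\ge n^2L^{-5}$ and can take $b=4n$.

Now consider (S3) for a point $x$. Here $K\ge n^2$. Each line through $x$ contains at most two points of $A'$, so Fact~\ref{fact:lines}(i) gives
\[
\sum_{v\in A'\sm\{x\}}\frac1{h(v-x)}\le\sum_{h\le\sqrt n}\frac{8h}h+\frac{2n}{\sqrt n}\le10\sqrt n.
\]
By Fact~\ref{fact:lines}(iv), the set $A'$ meets at most $2\sum_{v\in A'\sm\{x\}}|N(x,v)|\le120rn^{3/2}$ members of $\cS$. So we can take $b=120rn^{3/2}$.

\medskip\noindent\emph{Step 3: Concentration.}
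Consider the martingale $X_i:=\ex(X\mid A^1,\dots,A^i)$. Condition on $A^1,\dots,A^{i-1}$, and put
\[
H_i:=\sum_{S\in\cS}\rho_S^{m-i}\,\one\{A^1,\dots,A^{i-1}\text{ all miss }S\}\,\one\{A^i\text{ meets }S\}.
\]
In this conditional space, $X_i-X_{i-1}=\ex H_i-H_i$. We have $0\le H_i\le b$ and $\ex H_i\le2p\Lambda K$. Thus the increments have absolute value at most $b$, and their conditional variances sum to at most $m\cdot2p\Lambda Kb\le10\Lambda Kb$. By Lemma~\ref{lem:freedman},
\[
\pr(X\ge\ex X+K/8)\le\exp\left(-\Omega\left(\frac K{\Lambda b}\right)\right)\le\exp(-n^{1/3}).
\]
This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Start with the $1$-sparse set $V$, and apply Lemma~\ref{lem:halving} with $\theta=1,1/2,1/4,\dots$ for as long as $\theta\ge L^{-1/2}$. This removes at most $10n/\kappa$ good sets in total. It leaves a set $U$ which is $\theta$-sparse for some $\theta<L^{-1/2}$. By (S3), every point lies in at most $C_0n^2$ bad triples of $U$.

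Colour the points of $U$ independently and uniformly at random with $k:=\lceil4\sqrt{C_0}\,n\rceil$ colours. A given bad triple is monochromatic with probability $k^{-2}$, and it intersects at most $3C_0n^2$ other bad triples of $U$. By Lemma~\ref{lem:LLL}, there is a colouring in which every colour class is good.

Thus $V$ is the union of at most $10n/\kappa+k=O(n)$ good sets. Since subsets of good sets are good, we may take these sets to be disjoint.
\end{proof}

\end{document}
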